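\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[Bilateral Nahm Sums of Nakayama and Okazaki]
{On Some Bilateral Nahm Sums of Nakayama and Okazaki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakayama and Okazaki conjectured that four $q$-series, the half-indices of four dual gauge theories, coincide for all positive integers $n$ and $\ell$. One of them is a constant term for the root system $C_n$. Another is a partly bilateral Nahm sum of rank $n(2\ell-1)$, which extends a sum of Warnaar and Zudilin by $\ell+1$ free parameters. We prove that the four series are equal. The main step is a formula for the product of two theta functions and a multivariable continuous big $q$-Hermite polynomial. It also expresses the constant term with an arbitrary symplectic character inserted as a finite combination of such Nahm sums.
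\end{abstract}

\maketitle

\section{Introduction and Main Results}
In 1974, Andrews \cite{Andrews74} embedded the Rogers--Ramanujan identities in an infinite family. The first of the two identities becomes the case $n=1$ of
\begin{equation}\label{AG}
\sum_{\lambda_1\geq\dots\geq\lambda_n\geq0}
\frac{q^{\lambda_1^2+\dots+\lambda_n^2}}{(q)_{\lambda_1-\lambda_2}\cdots(q)_{\lambda_{n-1}-\lambda_n}(q)_{\lambda_n}}
=\prod_{\substack{k\geq1\\ k\not\equiv0,\pm(n+1)\bmod 2n+3}}\frac1{1-q^k}.
\end{equation}
All our $q$-shifted factorials have base $q$:
\begin{gather*}
(a)_k:=\prod_{i=0}^{k-1}(1-aq^i),\qquad (a_1,\dots,a_m)_k:=(a_1)_k\cdots(a_m)_k,\\
(az^{\pm})_\infty:=(az,a/z)_\infty,\qquad 1/(q)_k:=0\quad\text{for }k<0 .
\end{gather*}
For $v\in\mathbb Z^r$ we write $|v|=\sum v_i$, $\|v\|^2=\sum v_i^2$ and $s^v=\prod s_i^{v_i}$. The unit vectors are $e_i$, and $\CT$ takes the constant term of a Laurent series.

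The left side of \eqref{AG} is a Nahm sum, that is, a series $\sum_{N}q^{\frac12N^{\mathrm T}\kappa N}/\prod_I(q)_{N_I}$, where one also allows linear terms in the exponent. Its matrix is the case $\ell=1$ of
$$\kappa=C(T_n)^{-1}\otimes C(A_{2\ell-1}),$$
where $C(X)$ is the Cartan matrix of $X$ and $C(T_n)^{-1}=(\min(i,j))_{i,j=1}^n$. Explicitly, for $N=(N_{i,j})_{1\leq i\leq n,\,1\leq j\leq2\ell-1}$ we have
\begin{equation}\label{squares}
N^{\mathrm T}\kappa N=\sum_{j=1}^{2\ell}\|\lambda^j-\lambda^{j-1}\|^2,\qquad
\lambda^j_i=N_{i,j}+\dots+N_{n,j},\quad \lambda^0=\lambda^{2\ell}=0 .
\end{equation}
Warnaar and Zudilin \cite{WZ} conjectured an evaluation of this Nahm sum for all $n$ and $\ell$, and it was recently proved by Creutzig and Garner (see the account in \cite[\S1]{WW}).

The matrix $\kappa$ also defines an abelian three-dimensional gauge theory $\mathcal T_{\ell,n}$. Creutzig, Garner and Kim \cite{CGK} introduced this theory and proposed a mirror symmetry exchanging $n$ and $\ell$. Okazaki and Smith \cite{OS} proposed that it is dual to a theory with gauge group $\mathrm{USp}(2n)$. Nakayama and Okazaki \cite{NO} extended these dualities to boundary conditions. This leads to conjectural identities between four explicit $q$-series, called half-indices, which we now describe.

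Let $t,x_1,\dots,x_\ell$ be parameters and put $b=q^{1/2}t$ throughout. We normalize the theta function as
\begin{equation}\label{Jacobi}
\vartheta(z):=(q^{1/2}z^{\pm})_\infty=\frac1{(q)_\infty}\sum_{k\in\mathbb Z}(-z)^kq^{k^2/2},
\end{equation}
where the second equality is Jacobi's triple product identity. Let $C_n$ be the root system with positive roots $2e_i$ and $e_i\pm e_j$ $(i<j)$. For $s=(s_1,\dots,s_n)$, set
$$\langle f\rangle_n:=\frac{(q)_\infty^n}{2^nn!}\CT f(s)\frac{\prod_{\alpha\in C_n}(s^\alpha)_\infty}{\prod_{i=1}^n(bs_i^{\pm})_\infty},
\qquad \Theta_x(s):=\prod_{i=1}^n\vartheta(xs_i)\vartheta(x/s_i).$$
Let $\Lambda_n=\{\lambda\in\mathbb Z^n:\lambda_1\geq\dots\geq\lambda_n\}$, and let $\PP_n\subset\Lambda_n$ be the set of partitions, given by $\lambda_n\geq0$. For $\lambda\in\mathbb Z^n$ put
$$d_u(\lambda):=\frac{(uq^{1+\lambda_n})_\infty}{(q)_\infty}\prod_{i=1}^{n-1}\frac1{(q)_{\lambda_i-\lambda_{i+1}}} .$$
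Thus $d_u$ vanishes outside $\Lambda_n$, and $d_1$ vanishes outside $\PP_n$. The four series are
\begin{subequations}\label{four}
\begin{align}
I_1&:=\langle\Theta_{x_1}\cdots\Theta_{x_\ell}\rangle_n,\\
I_2&:=\sum_{\lambda^1,\dots,\lambda^{2\ell-1}\in\Lambda_n}q^{\frac12\sum_{j=1}^{2\ell}\|\lambda^j-\lambda^{j-1}\|^2}\nonumber\\
&\qquad\times\prod_{\beta=1}^\ell(-x_\beta)^{2|\lambda^{2\beta-1}|-|\lambda^{2\beta-2}|-|\lambda^{2\beta}|}\,
d_{tx_\beta}(\lambda^{2\beta-1})\,d_1(\lambda^{2\beta}),\label{I2}\\
I_3&:=\frac1{(q)_\infty^\ell}\sum_{m\in\mathbb Z^\ell}q^{n\|m\|^2}x^{2nm}\,
\frac{\prod_{\beta=1}^\ell(q^{1+m_\beta}tx_\beta,\,q^{1-m_\beta}t/x_\beta)_\infty}{\prod_{\alpha\in C_\ell}(q^{1+\alpha\cdot m}x^\alpha)_\infty},\\
I_4&:=(q)_\infty^{\ell(2n-1)}\CT\prod_{\beta=1}^\ell
\frac{\prod_{j=1}^{2n}\vartheta(x_\beta Z_{\beta,j-1}/Z_{\beta,j})}{\prod_{j=1}^{2n-1}(Z_{\beta,j}/Z_{\beta+1,j})_\infty}.\label{I4}
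\end{align}
\end{subequations}
In \eqref{I2} we have $\lambda^0=\lambda^{2\ell}=0$. In \eqref{I4} we have $Z_{\beta,0}=Z_{\beta,2n}=1$, and $Z_{\ell+1,j}$ equals $1/b$ for odd $j$ and $1$ for even $j$. The constant term is taken in the remaining $Z_{\beta,j}$, after expanding each $1/(z)_\infty$ in powers of $z$.

We regard $I_1$, $I_2$ and $I_4$ as power series in $q^{1/2}$ with coefficients in $\mathbb Q[t,x_1^{\pm1},\dots,x_\ell^{\pm1}]$. They also converge for $|q|,|b|<1$. So does $I_3$ for generic $x$, and identities involving $I_3$ are meant analytically.

To compare with \cite{NO}, put $b=q^{r_Q/2}a$ in the notation used there. Then:
\begin{itemize}
\item $I_1$ is the Neumann half-index \cite[(2.12)]{NO} for $\mathrm{USp}(2n)$.
\item $I_2$ is the Dirichlet half-index \cite[(2.22)--(2.23)]{NO} of $\mathcal T_{\ell,n}$, with $m=-N$, $z_{(n,2\beta-1)}=1/(tx_\beta)$ and all other $z_I=1$.
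\item $I_3$ is the Dirichlet half-index \cite[(2.13)]{NO} for $\mathrm{USp}(2\ell)$, with $u=x$ and $(a,r_Q)$ replaced by $(1/a,1-r_Q)$.
\item After a monomial change of variables, $I_4$ is the Neumann half-index \cite[(2.25)]{NO} of the parity image of $\mathcal T_{n,\ell}$. Here we take one Fermi multiplet for each of the $2n\ell$ squares in \eqref{squares}, with $n$ and $\ell$ exchanged.
\end{itemize}
With these identifications, the square of dualities \cite[(1.1)]{NO} predicts that
\begin{equation}\label{conj}
I_1=I_2=I_3=I_4 .
\end{equation}
The equalities $I_1=I_2$ and $I_3=I_4$ correspond to the dualities called (I) and (II) in \cite{NO}, and $I_2=I_4$ corresponds to mirror symmetry. Nakayama and Okazaki proved $I_1=I_2$ for $\ell=1$ at the special parameter values where it becomes \eqref{AG}. For general parameters, their evidence consists of series expansions for small $n$ and $\ell$. They also asked for a general rule that converts the insertion of a symplectic character in $I_1$ (a Wilson line) into insertions in $I_2$ \cite[\S1.2]{NO}.

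Our aim is to prove \eqref{conj} and to supply such a rule. The principal tool is an expansion formula for orthogonal polynomials. For $\mu\in\PP_n$, let $\chi_\mu(s)$ be the irreducible character of $\mathrm{USp}(2n)$ with highest weight $\mu$. For $\mu,\nu\in\mathbb Z^n$, write $\nu\leq\mu$ if $\nu_1+\dots+\nu_i\leq\mu_1+\dots+\mu_i$ for all $i$. Let $P_\mu$ be the unique Laurent polynomial with
$$P_\mu\in\chi_\mu+\operatorname{span}\{\chi_\nu:\nu<\mu\},\qquad \langle P_\mu\chi_\nu\rangle_n=0\quad\text{for }\nu<\mu .$$
These are degenerate Koornwinder polynomials. For $n=1$ they are the continuous big $q$-Hermite polynomials.

\begin{theorem}\label{thm-expansion}
For $\mu\in\PP_n$ and a single variable $x$, we have, as power series in $q^{1/2}$,
\begin{multline}\label{expansion}
\Theta_x(s)P_\mu(s)\\
=\sum_{\lambda\in\Lambda_n}\sum_{\nu\in\PP_n}q^{\frac12\|\lambda-\mu\|^2+\frac12\|\nu-\lambda\|^2}
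(-x)^{2|\lambda|-|\mu|-|\nu|}\,d_{tx}(\lambda)\,d_1(\nu)\,P_\nu(s).
\end{multline}
\end{theorem}

The closest earlier result is Cherednik's formula \cite{Cherednik} for the product of a $q$-Hermite polynomial and the theta function of a root system. Cherednik and Feigin \cite{CF} iterated it to obtain identities of Rogers--Ramanujan type. In \eqref{expansion} the parameters $t$ and $x$ are free, and the individual factors $\prod_i\vartheta(xs_i^{\pm1})$ are not invariant under the Weyl group. Iterating \eqref{expansion} in the same manner gives duality (I).

\begin{theorem}\label{thm-lines}
For $\mu\in\PP_n$, let $I_2(\mu)$ be the sum \eqref{I2} with $\lambda^0=\mu$ and $\lambda^{2\ell}=0$. Then
$$\langle P_\mu\Theta_{x_1}\cdots\Theta_{x_\ell}\rangle_n=I_2(\mu).$$
In particular, $I_1=I_2$.
\end{theorem}

In the variables of \eqref{squares}, passing from $I_2$ to $I_2(\mu)$ multiplies the summand by
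$$(-x_1)^{-|\mu|}\,q^{\frac12\|\mu\|^2-\sum_{i}(\mu_1+\dots+\mu_i)N_{i,1}} .$$
Up to a monomial, this is the insertion of an abelian Wilson line \cite[(2.26)]{NO} with charge $\mu_1+\dots+\mu_i$ at the node $(i,1)$. The rule for a character $\chi_\lambda$ is therefore to expand it in the $P_\mu$ with $\mu\leq\lambda$, and to replace each $P_\mu$ by this line. The coefficients do not depend on $\ell$ or on the $x_\beta$.

We treat the two remaining series by separate arguments.

\begin{theorem}\label{thm-rest}
We have $I_1=I_3$ and $I_1=I_4$.
\end{theorem}

Together, Theorems \ref{thm-lines} and \ref{thm-rest} give our main result.

\begin{theorem}\label{thm-conj}
The identities \eqref{conj} are true for all $n,\ell\geq1$.
\end{theorem}

\section{Proofs of Theorems \ref{thm-expansion} and \ref{thm-lines}}
Each side of \eqref{expansion} defines a matrix indexed by partitions. We show that both matrices commute with a $q$-Toda operator, and that they agree when the parts of $\mu$ are large and far apart. We then show that this forces them to be equal.

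For parameters $u,v$, define a matrix $H_{u,v}$ indexed by $\Lambda_n$ through
$$(H_{u,v}f)(\lambda)=\sum_{i=1}^n\big(a_i^+(\lambda)f(\lambda+e_i)+a_i^-(\lambda;u)f(\lambda-e_i)\big)+vq^{\lambda_n}f(\lambda),$$
where
$$a_1^+=1,\qquad a_{i+1}^+=a_i^-=1-q^{\lambda_i-\lambda_{i+1}}\quad(i<n),\qquad a_n^-=1-uq^{\lambda_n}.$$
Every step that leaves $\Lambda_n$ has coefficient zero. When $u=1$, the same is true for $\PP_n$. We write $H$ for the restriction of $H_{1,b}$ to $\PP_n$.

We use the orthogonality relation and the Pieri formula
\begin{align}
\langle P_\mu P_\nu\rangle_n&=\delta_{\mu\nu}/d_1(\mu),\label{orth}\\
\sum_{i=1}^n(s_i+s_i^{-1})\,P_\mu(s)&=\sum_{\nu\in\PP_n}H(\mu,\nu)P_\nu(s).\label{Pieri}
\end{align}
They are the formulas of van Diejen and Emsiz \cite{vDE} for deformed hyperoctahedral $q$-Whittaker functions, in monic normalization, with three of the four boundary parameters sent to zero. The case $\langle1\rangle_n=1$ is due to Gustafson \cite{Gustafson}.

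The Gram matrix $\langle\chi_\mu\chi_\nu\rangle_n$ is analytic near $q=b=0$, and at that point it is the identity by Weyl's integration formula. Hence the coefficients of $P_\mu$ are power series in $q$ and $b$, and \eqref{orth} and \eqref{Pieri} hold for formal power series.

Gaussian kernels that commute with $q$-Toda operators appear in \cite{FFJMM,SS,DFK}. The kernel in the next lemma changes the two boundary parameters instead of preserving them.

\begin{lemma}\label{lem-intertwine}
For $\mu,\lambda\in\Lambda_n$, let
$$G_{y,u}(\mu,\lambda):=(-y)^{|\lambda|-|\mu|}q^{\frac12\|\lambda-\mu\|^2}d_u(\lambda).$$
If $u'=q^{-1/2}yv$ and $v'=q^{1/2}yu$, then $H_{u,v}G_{y,u'}=G_{y,u'}H_{u',v'}$.
\end{lemma}

\begin{proof}
Fix $\mu,\lambda$ and put $\gamma_i=-y^{-1}q^{\mu_i-\lambda_i+1/2}$. Decreasing $\lambda-\mu$ by $e_i$ multiplies $(-y)^{|\lambda|-|\mu|}q^{\|\lambda-\mu\|^2/2}$ by $\gamma_i$, and increasing it by $e_i$ multiplies it by $q/\gamma_i$. The definition of $d_{u'}$ gives
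$$d_{u'}(\eta-e_i)\,a_i^+(\eta-e_i)=d_{u'}(\eta)\,a_i^-(\eta;u')\qquad(\eta\in\mathbb Z^n).$$
We use this with $\eta=\lambda$ and $\eta=\lambda+e_i$. After removing the common factor $G_{y,u'}(\mu,\lambda)$, the $(\mu,\lambda)$ entry of the claimed identity reads
\begin{multline*}
\sum_{i=1}^n\Big(a_i^+(\mu)\gamma_i+a_i^-(\mu;u)\frac q{\gamma_i}\Big)+vq^{\mu_n}\\
=\sum_{i=1}^n\Big(a_i^-(\lambda;u')\gamma_i+a_i^+(\lambda)\frac q{\gamma_i}\Big)+v'q^{\lambda_n}.
\end{multline*}
The terms that do not involve $u,v,u',v'$ agree, because $q^{\mu_i-\mu_{i+1}}\gamma_{i+1}=q^{\lambda_i-\lambda_{i+1}}\gamma_i$. What remains is
$$uyq^{\lambda_n+1/2}+vq^{\mu_n}=u'y^{-1}q^{\mu_n+1/2}+v'q^{\lambda_n},$$
which holds by the choice of $u'$ and $v'$.
\end{proof}

Call $\mu\in\PP_n$ \emph{$r$-deep} if $\mu_i-\mu_{i+1}\geq r$ for $1\leq i\leq n$, where $\mu_{n+1}=0$. Call a matrix $R$ indexed by $\PP_n$ \emph{banded} if there is an $L$ such that $R(\mu,\nu)=0$ whenever $\max_i|\mu_i-\nu_i|>L$. Let $E_n$ be the adjacency matrix of the graph on $\PP_n$ in which $\mu$ is joined to those $\mu\pm e_i$ that are partitions. Since $b=q^{1/2}t$, we have
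\begin{equation}\label{H-mod}
H\equiv E_n\pmod{q^{1/2}}.
\end{equation}
The first step in the next proof is a discrete analogue of Berezin's argument \cite{Berezin} for differential operators that commute with a Laplacian.

\begin{lemma}\label{lem-rigid}
Let $R$ be a banded matrix indexed by $\PP_n$, with entries in a vector space over $\mathbb Q$. Suppose that $E_nR=RE_n$ and that, for some $r$, all rows of $R$ with $r$-deep index vanish. Then $R=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the only index is $r$-deep, and there is nothing to prove. For $n\geq1$ and $\mu',\nu'\in\PP_{n-1}$, put
$$R_j(m)_{\mu',\nu'}:=R\big((m,\mu'),(m+j,\nu')\big)$$
whenever both arguments are partitions. Then $R_j=0$ for $|j|>L$. For each fixed entry $(\mu',\nu')$ and all large $m$, the relation $E_nR=RE_n$ gives
\begin{multline}\label{rec}
R_{j-1}(m+1)-R_{j-1}(m)\\
=R_{j+1}(m)-R_{j+1}(m-1)+R_j(m)E_{n-1}-E_{n-1}R_j(m).
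\end{multline}
Each entry of \eqref{rec} involves only finitely many entries of $R$. By descending induction on $j\leq L$, every entry of $R_j(m)$ agrees for large $m$ with a polynomial in $m$ of degree at most $L-j$.

We claim that all these polynomials vanish. If not, let $p\leq2L$ be the largest degree among them, and let $\widetilde R_j$ be the matrix of coefficients of $m^p$. Taking the coefficient of $m^p$ in \eqref{rec} shows that $\widetilde R_j$ commutes with $E_{n-1}$. It is banded. Its rows with $r$-deep index $\mu'$ vanish, because $(m,\mu')$ is then $r$-deep for large $m$. By induction, $\widetilde R_j=0$ for every $j$, which contradicts the choice of $p$. The claim follows. It says that, for all $\mu,\nu\in\PP_n$,
\begin{equation}\label{eventually}
R(\mu+me_1,\nu+me_1)=0\qquad\text{for large }m .
\end{equation}

Suppose now that $R\neq0$. Among the pairs with $R(\mu,\nu)\neq0$, choose one for which $\nu_1-\mu_1$ is maximal. By maximality, the $(\mu,\nu+e_1)$ entry of $E_nR=RE_n$ reduces to $R(\mu+e_1,\nu+e_1)=R(\mu,\nu)$. Repeating this step contradicts \eqref{eventually}.
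\end{proof}

Define a matrix $M$ indexed by $\PP_n$ by $\Theta_xP_\mu=\sum_\nu M(\mu,\nu)P_\nu$. Modulo any power of $q$, the series $\Theta_x$ is an invariant Laurent polynomial and this sum is finite. The next proof is a formal version of the plane wave approximation of Ruijsenaars \cite{Ruijsenaars} and van Diejen \cite{vD}.

\begin{lemma}\label{lem-deep}
Fix $p>0$. Modulo $q^p$ the matrix $M$ is banded, and for all sufficiently deep $\mu$ and all $\nu\in\PP_n$,
\begin{equation}\label{deep}
M(\mu,\nu)\equiv[s^{\nu-\mu}]\,\Theta_x(s)\pmod{q^p}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $L$ so that every monomial $s^k$ of $\Theta_x$ modulo $q^p$ has $\sum_i|k_i|\leq L$. By triangularity, $M(\mu,\nu)\not\equiv0$ implies
$$\nu_1+\dots+\nu_i\leq\mu_1+\dots+\mu_i+L\qquad(1\leq i\leq n).$$
By \eqref{orth}, $M(\mu,\nu)/d_1(\nu)=\langle\Theta_xP_\mu P_\nu\rangle_n$ is symmetric in $\mu$ and $\nu$, and $d_1(\nu)$ is an invertible power series. So these inequalities also hold with $\mu$ and $\nu$ exchanged, and $M$ is banded modulo $q^p$.

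Let $\mathcal A$ be the signed sum over the Weyl group of $C_n$, let $\rho=(n,\dots,1)$, and put
$$D_n(s):=\mathcal A(s^\rho)=s^\rho\prod_{\alpha>0}(1-s^{-\alpha}),\qquad
c(s):=\frac{\prod_{\alpha>0}(qs^\alpha)_\infty}{\prod_i(bs_i)_\infty}.$$
The weight in $\langle\cdot\rangle_n$ is $D_n(s)D_n(s^{-1})c(s)c(s^{-1})$. For $\mu\in\mathbb Z^n$, define
$$Q_\mu:=\mathcal A\big(s^{\mu+\rho}/c(s^{-1})\big)/D_n(s).$$
If $f=\sum_kf_ks^k$ is invariant under the Weyl group, then
\begin{equation}\label{Q}
fQ_\mu=\sum_kf_kQ_{\mu+k},\qquad
\langle fQ_\mu\rangle_n=(q)_\infty^n\CT f(s)\,s^\mu c(s)\prod_{\alpha>0}(1-s^\alpha).
\end{equation}
Every monomial $s^k$ of $c(s)\prod_{\alpha>0}(1-s^\alpha)$ has $k\geq0$ in our partial order, and every monomial $s^k$ of $\chi_\nu$ has $k\geq-\nu$. Hence $\langle\chi_\nu Q_\mu\rangle_n=0$ for $\nu<\mu$.

Modulo $q^p$, we can write $1/c(s^{-1})$ as a finite sum $1+\sum_{k>0}c_ks^{-k}$. If $\mu$ is sufficiently deep, all the corresponding $\mu-k$ are partitions, and Weyl's character formula gives $Q_\mu\equiv\chi_\mu+\sum_{k>0}c_k\chi_{\mu-k}$. Thus, modulo $q^p$, the difference $Q_\mu-P_\mu$ is a combination of the $\chi_\nu$ with $\nu<\mu$, and it is orthogonal to all of them. Their Gram matrix is the identity modulo $q^{1/2}$, so it is invertible. Therefore $Q_\mu\equiv P_\mu\pmod{q^p}$ for all sufficiently deep $\mu$. The first identity in \eqref{Q}, with $f=\Theta_x$, now gives \eqref{deep}.
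\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-expansion}]
Let $K$ be the restriction of $G_{x,tx}G_{1/x,1}$ to $\PP_n$, that is,
\begin{equation}\label{K}
K(\mu,\nu)=\sum_{\lambda\in\Lambda_n}q^{\frac12\|\lambda-\mu\|^2+\frac12\|\nu-\lambda\|^2}
(-x)^{2|\lambda|-|\mu|-|\nu|}d_{tx}(\lambda)d_1(\nu).
\end{equation}
We must show that $K=M$.

If $\lambda_n\geq0$, then $d_{tx}(\lambda)$ is a power series in $q$. If $\lambda_n<0$, its order in $q$ is at least $-\lambda_n^2/2$, while $(\lambda_n-\mu_n)^2$ and $(\lambda_n-\nu_n)^2$ are both at least $\lambda_n^2$. In either case the summand in \eqref{K} has order at least
\begin{equation}\label{order}
\tfrac14\|\lambda-\mu\|^2+\tfrac14\|\nu-\lambda\|^2 .
\end{equation}
So the entries of $K$ are power series in $q^{1/2}$, and $K$ is banded modulo every power of $q$.

Fix $p$ and let $\mu$ be sufficiently deep. Then all $\lambda,\nu\in\mathbb Z^n$ for which \eqref{order} is less than $p$ are $p$-deep partitions, and so $d_{tx}(\lambda)\equiv d_1(\nu)\equiv(q)_\infty^{-n}$ modulo $q^p$. By \eqref{Jacobi},
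$$K(\mu,\nu)\equiv[s^{\nu-\mu}]\prod_{i=1}^n\vartheta(xs_i)\vartheta(s_i/x)\pmod{q^p}.$$
Since $\vartheta(z)=\vartheta(1/z)$, this means that $K$ also satisfies \eqref{deep}.

Next we apply Lemma \ref{lem-intertwine}, first with $y=x$ and then with $y=1/x$. The boundary parameters $(u,v)$ change according to
$$(1,q^{1/2}t)\longmapsto(tx,q^{1/2}x)\longmapsto(1,q^{1/2}t).$$
On the rows indexed by $\PP_n$ we therefore have
$$H_{1,b}G_{x,tx}G_{1/x,1}=G_{x,tx}H_{tx,q^{1/2}x}G_{1/x,1}=G_{x,tx}G_{1/x,1}H_{1,b}.$$
The rearrangement of sums is justified by \eqref{order}, as the entries of $H_{u,v}$ lower the order by at most a linear function of the index. The columns of $G_{1/x,1}$ outside $\PP_n$ vanish, so we obtain $HK=KH$. By \eqref{Pieri} we also have $HM=MH$, since multiplication operators commute.

Suppose that $K\neq M$. Let $q^{p}$ be the lowest power of $q^{1/2}$ that occurs in any entry of $K-M$, and let $R\neq0$ be the matrix of its coefficients. By \eqref{H-mod}, $R$ commutes with $E_n$. By Lemma \ref{lem-deep} and the corresponding facts for $K$, taken modulo $q^{p+1/2}$, the matrix $R$ is banded and its sufficiently deep rows vanish. This contradicts Lemma \ref{lem-rigid}.
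\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lines}]
Apply \eqref{expansion} successively with $x=x_1,\dots,x_\ell$, and call the summation indices of the $\beta$th step $\lambda^{2\beta-1}$ and $\lambda^{2\beta}$. By \eqref{order}, this gives a convergent expansion of $P_\mu\Theta_{x_1}\cdots\Theta_{x_\ell}$ in the polynomials $P_{\lambda^{2\ell}}$. By \eqref{orth}, applying $\langle\cdot\rangle_n$ selects the terms with $\lambda^{2\ell}=0$. Their sum is $I_2(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{thm-rest}}
For the first identity we write $I_1$ as a determinant and compute it in a triangular basis. Determinants of theta functions are factored in this way in \cite{RS}, and transformations between integrals of different dimensions are derived from determinants in \cite{RSp}. By analytic continuation, we may assume that $0<q<1$.

Put $h=n+\ell+1$. Let $V$ be the space of holomorphic functions on $\mathbb C^*$ that satisfy
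$$F(1/y)=-F(y),\qquad F(qy)=(qy^2)^{-h}F(y).$$
For $1\leq k\leq h-1$, define
\begin{align*}
\varphi_k(y)&:=(y^k-y^{-k})(q^{1/2}by^{\pm})_\infty,\\
F_k(y)&:=-q^{h/4-k/2}\sum_{m\in\mathbb Z+\frac12}q^{hm^2}y^{2hm}\varphi_{h-k}(q^my),\\
L_k(F)&:=\CT\frac{y^{-k}F(y)}{(by^{\pm})_\infty},
\end{align*}
where the Laurent expansion is taken on the unit circle.

\begin{lemma}\label{lem-basis}
The functions $F_1,\dots,F_{h-1}$ form a basis of $V$. Moreover, $L_k(F_k)=1$, and $L_i(F_k)=0$ for $i<k$.
\end{lemma}

\begin{proof}
On compact sets, the $m$th term of $F_k$ is $O(B^{|m|}q^{(h-1/2)m^2})$ for some constant $B$. So the series converges, and the substitutions $m\mapsto-m$ and $m\mapsto m+1$ show that $F_k\in V$.

In $L_i(F_k)$ we combine the terms $m$ and $-m$, and write $m=p+\frac12$ with $p\geq0$. This gives
\begin{multline*}
L_i(F_k)=-q^{h/4-k/2}\sum_{p\geq0}q^{hm^2}\CT(y^{-i}-y^i)\,y^{2hm}\\
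\times\big((q^my)^{h-k}-(q^my)^{k-h}\big)\frac{(bq^{-p}/y)_p}{(by)_{p+1}} .
\end{multline*}
The function under $\CT$ is holomorphic for $0<|y|\leq1$. Its order at $y=0$ is at least
$$-i+h(2p+1)+(k-h)-p=k-i+(2h-1)p .$$
For $i\leq k$, the constant term therefore vanishes unless $i=k$ and $p=0$, and in that case it is $-q^{(k-h)/2}$. This gives the stated values, which show that the $F_k$ are linearly independent.

Finally, the Laurent coefficients of any $F\in V$ satisfy $f_{-k}=-f_k$ and $f_{k+2h}=q^{k+h}f_k$. Hence $f_0=f_h=0$, and $F$ is determined by $f_1,\dots,f_{h-1}$. Thus $\dim V\leq h-1$.
\end{proof}

\begin{proof}[Proof of the identity $I_1=I_3$]
Recall the Weyl denominator
$$D_r(y)=\det\big(y_j^{r+1-i}-y_j^{i-r-1}\big)_{i,j=1}^r,$$
and put
\begin{align*}
\Delta_r(y)&:=D_r(y)\prod_{\alpha\in C_r}(qy^\alpha)_\infty\\
&\phantom{:}=\prod_{i\leq j}y_i\,\big(1/(y_iy_j),\,qy_iy_j\big)_\infty\prod_{i<j}(y_j/y_i,\,qy_i/y_j)_\infty .
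\end{align*}
This function is anti-invariant under the Weyl group. From now on let $y_\beta=q^{-1/2}x_\beta$. The product form gives
\begin{align}
\Delta_r(q^mz)&=q^{-(r+1)\|m\|^2}z^{-2(r+1)m}\Delta_r(z)\qquad(m\in\mathbb Z^r),\label{D1}\\
\Delta_{\ell+n}(y,s)&=\Delta_\ell(y)\Delta_n(s)\prod_{\beta=1}^\ell y_\beta^n\Theta_{x_\beta}(s),\label{D2}\\
\Delta_\ell(y)&=(-q^{1/2})^{\ell(\ell+1)/2}\Delta_\ell(x)\prod_{\beta=1}^\ell y_\beta^{\ell+1},\label{D3}
\end{align}
where $q^mz=(q^{m_1}z_1,\dots,q^{m_r}z_r)$. Since $\prod_{\alpha\in C_r}(s^\alpha)_\infty=D_r(s^{-1})\Delta_r(s)$, we have for invariant $f$ and $r\leq h-1$
\begin{equation}\label{tensor}
\langle f\rangle_r=(q)_\infty^r\,(L_r\otimes\dots\otimes L_1)(\Delta_rf).
\end{equation}

By \eqref{D1}, the function $\Delta_{h-1}$ lies in $V$ with respect to each variable. As it is antisymmetric and $\dim V=h-1$,
\begin{equation}\label{det}
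\Delta_{h-1}(z)=C\det\big(F_{h-i}(z_j)\big)_{i,j=1}^{h-1}
\end{equation}
for some constant $C$. Apply $L_{h-1}\otimes\dots\otimes L_1$ to \eqref{det}. By Lemma \ref{lem-basis}, \eqref{tensor} and $\langle1\rangle_{h-1}=1$, we find that $C=(q)_\infty^{-n-\ell}$.

Now put $z=(y,s)$ in \eqref{det} and apply $L_n\otimes\dots\otimes L_1$ in the variables $s$ only. By Lemma \ref{lem-basis}, the resulting matrix is block triangular, and its lower right $n\times n$ block has determinant $1$. Using \eqref{D2} and \eqref{tensor}, we obtain
\begin{equation}\label{minor}
I_1\,\Delta_\ell(y)\prod_{\beta=1}^\ell y_\beta^n=\frac1{(q)_\infty^\ell}\det\big(F_{h-i}(y_\beta)\big)_{i,\beta=1}^\ell .
\end{equation}
Shifting the summation index by $\frac12$ gives
$$F_{h-i}(y_\beta)=-q^{i/2}y_\beta^h\sum_{m\in\mathbb Z}q^{hm^2}x_\beta^{2hm}\varphi_i(q^mx_\beta).$$
We insert this in \eqref{minor} and use $\det(z_\beta^i-z_\beta^{-i})=(-1)^{\ell(\ell-1)/2}D_\ell(z)$. By \eqref{D3}, both sides contain the factor $(-q^{1/2})^{\ell(\ell+1)/2}\prod_\beta y_\beta^h$. Cancelling it leaves
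\begin{multline}\label{bosonic}
I_1=\frac1{(q)_\infty^\ell\Delta_\ell(x)}\sum_{m\in\mathbb Z^\ell}q^{h\|m\|^2}x^{2hm}D_\ell(q^mx)\\
\times\prod_{\beta=1}^\ell(q^{1+m_\beta}tx_\beta,\,q^{1-m_\beta}t/x_\beta)_\infty .
\end{multline}
Expressing $\Delta_\ell(x)$ through $\Delta_\ell(q^mx)$ by \eqref{D1} turns the right side into $I_3$.
\end{proof}

For the second identity we return to formal power series. Let $W_\omega(y_1,\dots,y_{2n})$, $\omega\in\Lambda_{2n}$, be the monic $q$-Whittaker polynomials. These are the Macdonald polynomials with second parameter zero, extended to $\Lambda_{2n}$ by $W_{\omega+(1,\dots,1)}=y_1\cdots y_{2n}W_\omega$. We need three known facts about them.

The first is Cherednik's formula \cite{Cherednik} (see also \cite{CF}) for the root system $A_{2n-1}$. Written for $\mathrm{GL}_{2n}$, it reads
\begin{equation}\label{Cher}
W_\eta(y)\prod_{j=1}^{2n}\vartheta(xy_j)=\sum_{\omega\in\Lambda_{2n}}(-x)^{|\omega|-|\eta|}q^{\frac12\|\omega-\eta\|^2}d_0(\omega)W_\omega(y),
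\end{equation}
where $d_0(\omega)=1/\big((q)_\infty\prod_{j<2n}(q)_{\omega_j-\omega_{j+1}}\big)$. The second is the Pieri rule \cite[VI.(6.24)]{Macdonald},
\begin{equation}\label{PieriA}
\frac{W_\omega(y)}{\prod_{j=1}^{2n}(by_j)_\infty}
=\sum_\eta\frac{b^{|\eta|-|\omega|}}{(q)_{\eta_1-\omega_1}}
\prod_{j=1}^{2n-1}\frac{(q)_{\omega_j-\omega_{j+1}}}{(q)_{\omega_j-\eta_{j+1}}(q)_{\eta_{j+1}-\omega_{j+1}}}\,W_\eta(y),
\end{equation}
where $\eta_1\geq\omega_1\geq\eta_2\geq\dots\geq\eta_{2n}\geq\omega_{2n}$. The third is the vanishing integral of Rains and Vazirani \cite[Theorem 4.1]{RV}, with second Macdonald parameter zero. Writing $s^{\pm}=(s_1,s_1^{-1},\dots,s_n,s_n^{-1})$, it states that
\begin{equation}\label{RV}
\langle W_\eta(s^{\pm})\rangle_n\big|_{b=0}=
\begin{cases}1,&\text{if }\eta_{2i-1}=\eta_{2i}\text{ for }1\leq i\leq n,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of the identity $I_1=I_4$]
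Put $o(\omega)=\omega_1-\omega_2+\omega_3-\dots-\omega_{2n}$. We show that both sides are equal to
\begin{equation}\label{dual}
\sum_{\omega^1,\dots,\omega^\ell\in\Lambda_{2n}}b^{o(\omega^\ell)}\prod_{\beta=1}^\ell
(-x_\beta)^{|\omega^\beta|-|\omega^{\beta-1}|}q^{\frac12\|\omega^\beta-\omega^{\beta-1}\|^2}d_0(\omega^\beta),
\end{equation}
where $\omega^0=0$.

Set $y=s^{\pm}$ in \eqref{PieriA} and apply \eqref{RV}. The interlacing condition leaves only the term with $\eta_{2i-1}=\eta_{2i}=\omega_{2i-1}$, and its coefficient is $b^{o(\omega)}$. Thus $\langle W_\omega(s^{\pm})\rangle_n=b^{o(\omega)}$. At $y=s^{\pm}$ the theta product in \eqref{Cher} is $\Theta_x(s)$. Applying \eqref{Cher} $\ell$ times, starting from $W_0=1$, shows that $I_1$ equals \eqref{dual}.

For $I_4$ we use the constant term method \cite[\S4]{Andrews86}, in the form applied to Nahm sums in \cite{CRW}. In \eqref{I4}, expand the theta function labelled $(\beta,j)$ by \eqref{Jacobi}, with index $k^\beta_j$. Expand the denominator labelled $(\beta,j)$ by Euler's identity $1/(z)_\infty=\sum_{m\geq0}z^m/(q)_m$, with index $m^\beta_j$. The exponent of $Z_{\beta,j}$ is then
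$$k^\beta_{j+1}-k^\beta_j+m^\beta_j-m^{\beta-1}_j,\qquad m^0_j=0 .$$
Put $\omega^\beta=k^1+\dots+k^\beta$. All these exponents vanish precisely when $m^\beta_j=\omega^\beta_j-\omega^\beta_{j+1}$ for all $\beta$ and $j$. The values of $Z_{\ell+1,j}$ contribute $b^{o(\omega^\ell)}$, and the total power of $(q)_\infty$ is $\ell(2n-1)-2n\ell=-\ell$. Hence $I_4$ also equals \eqref{dual}.
\end{proof}

\section{Some Consequences and Concluding Remarks}
We record a few consequences for the Nahm sum $I_2$.

The constant term $I_1$ is visibly unchanged when the $x_\beta$ are permuted or inverted. By Theorem \ref{thm-lines}, the same is true of $I_2$, although this cannot be seen from its terms.

When all $x_\beta=1/t$, every $\lambda^j$ in \eqref{I2} is forced to be a partition. Then $I_2$ is an ordinary Nahm sum with the additional weight $t^{-2\sigma(N)}$, where
$$\sigma(N):=\sum_{i,j}(-1)^{j+1}\,i\,N_{i,j}.$$
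Alternating weights of this kind also occur in a conjecture of Bartlett and Warnaar \cite{BW}. Comparing the coefficient of $t^{-2k}$ with that in \eqref{dual} gives a transformation that exchanges the roles of $n$ and $\ell$.

\begin{corollary}\label{cor-level-rank}
For every integer $k$, with $\omega^0=0$,
\begin{multline*}
\sum_{\substack{N\in\mathbb Z_{\geq0}^{n(2\ell-1)}\\ \sigma(N)=k}}\frac{q^{\frac12N^{\mathrm T}\kappa N}}{\prod_{i,j}(q)_{N_{i,j}}}\\
=\frac1{(q)_\infty^\ell}\sum_{\substack{\omega^1,\dots,\omega^\ell\in\Lambda_{2n}\\ \omega^\ell_2+\omega^\ell_4+\dots+\omega^\ell_{2n}=k}}
\frac{(-q^{1/2})^{o(\omega^\ell)}\,q^{\frac12\sum_{\beta=1}^\ell\|\omega^\beta-\omega^{\beta-1}\|^2}}{\prod_{\beta=1}^\ell\prod_{j=1}^{2n-1}(q)_{\omega^\beta_j-\omega^\beta_{j+1}}} .
\end{multline*}
\end{corollary}

The quadratic form on the right splits into a form in the sizes $|\omega^\beta|$ and a form in the differences $\omega^\beta_j-\omega^\beta_{j+1}$. The second has matrix $C(T_\ell)\otimes C(A_{2n-1})^{-1}$, which is the inverse of $\kappa$ with $n$ and $\ell$ exchanged.

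When $t=1$, the infinite products can be taken out of the sum \eqref{bosonic}, since
$$(q^{1+m}z,\,q^{1-m}/z)_\infty=(-1)^mq^{m(1-m)/2}z^{-m}\frac{1-z}{1-q^mz}\,(qz^{\pm})_\infty .$$

\begin{corollary}\label{cor-theta}
For $t=1$ and $g=2n+2\ell+1$, we have
$$I_2=\frac{\prod_{\beta=1}^\ell(qx_\beta^{\pm})_\infty}{(q)_\infty^\ell\Delta_\ell(x)}
\sum_{m\in\mathbb Z^\ell}(-1)^{|m|}q^{(g\|m\|^2+|m|)/2}x^{gm}D_\ell(q^mx)\prod_{\beta=1}^\ell\frac{1-x_\beta}{1-q^{m_\beta}x_\beta}.$$
\end{corollary}

The denominators $1-q^{m_\beta}x_\beta$ divide $D_\ell(q^mx)$, so this sum is a theta series. Letting all $x_\beta\to1$ evaluates the Nahm sum with matrix $\kappa$ and no linear term, which is the case already settled by Creutzig and Garner. For $\ell=1$ it gives \eqref{AG}.

Our results concern half-indices only. The dualities of \cite{CGK,OS} also predict identities between full superconformal indices, and we have not proved these. The relation in Lemma \ref{lem-intertwine} is purely algebraic, but Lemma \ref{lem-rigid} relies on the indices being partitions. Is there a substitute for it that applies to the full indices?

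\begin{thebibliography}{99}

\bibitem{Andrews74} G. E. Andrews, An analytic generalization of the Rogers--Ramanujan identities for odd moduli, Proc. Nat. Acad. Sci. USA 71 (1974), 4082--4085.

\bibitem{Andrews86} G. E. Andrews, $q$-Series: Their Development and Application in Analysis, Number Theory, Combinatorics, Physics, and Computer Algebra, CBMS Regional Conf. Ser. in Math. 66, Amer. Math. Soc., 1986.

\bibitem{BW} N. Bartlett and S. O. Warnaar, Hall--Littlewood polynomials and characters of affine Lie algebras, Adv. Math. 285 (2015), 1066--1105.

\bibitem{Berezin} F. A. Berezin, Laplace operators on semisimple Lie groups, Trudy Moskov. Mat. Obshch. 6 (1957), 371--463.

\bibitem{CRW} Z. Cao, H. Rosengren and L. Wang, On some double Nahm sums of Zagier, J. Combin. Theory Ser. A 202 (2024), 105819.

\bibitem{Cherednik} I. Cherednik, Whittaker limits of difference spherical functions, Int. Math. Res. Not. 2009, 3793--3842.

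\bibitem{CF} I. Cherednik and B. Feigin, Rogers--Ramanujan type identities and Nil-DAHA, Adv. Math. 248 (2013), 1050--1088.

\bibitem{CGK} T. Creutzig, N. Garner and H. Kim, Mirror symmetry and level-rank duality for 3d $\mathcal N=4$ rank 0 SCFTs, arXiv:2406.00138.

\bibitem{vD} J. F. van Diejen, An asymptotic formula for the Koornwinder polynomials, J. Comput. Appl. Math. 178 (2005), 465--471.

\bibitem{vDE} J. F. van Diejen and E. Emsiz, Integrable boundary interactions for Ruijsenaars' difference Toda chain, Comm. Math. Phys. 337 (2015), 171--189.

\bibitem{DFK} P. Di Francesco and R. Kedem, Macdonald duality and the proof of the quantum Q-system conjecture, Selecta Math. (N.S.) 30 (2024).

\bibitem{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian, Lett. Math. Phys. 88 (2009), 39--77.

\bibitem{Gustafson} R. A. Gustafson, A generalization of Selberg's beta integral, Bull. Amer. Math. Soc. 22 (1990), 97--105.

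\bibitem{Macdonald} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{NO} Y. Nakayama and T. Okazaki, Boundary dualities of symplectic Chern--Simons theories and minimal models, arXiv:2611.13484.

\bibitem{OS} T. Okazaki and D. J. Smith, Symplectic Chern--Simons theories dual to Abelian rank-0 theories, arXiv:2609.08648.

\bibitem{RSp} E. M. Rains and V. P. Spiridonov, Determinants of elliptic hypergeometric integrals, Funct. Anal. Appl. 43 (2009), 297--311.

\bibitem{RV} E. M. Rains and M. Vazirani, Vanishing integrals of Macdonald and Koornwinder polynomials, Transform. Groups 12 (2007), 725--759.

\bibitem{RS} H. Rosengren and M. Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, Compos. Math. 142 (2006), 937--961.

\bibitem{Ruijsenaars} S. N. M. Ruijsenaars, Factorized weight functions vs.\ factorized scattering, Comm. Math. Phys. 228 (2002), 467--494.

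\bibitem{SS} G. Schrader and A. Shapiro, On $b$-Whittaker functions, arXiv:1806.00747.

\bibitem{WW} L. Wang and S. Wang, Modular Nahm sums for the inverse Cartan matrix of type $D_r$, arXiv:2607.08606.

\bibitem{WZ} S. O. Warnaar and W. Zudilin, Dedekind's $\eta$-function and Rogers--Ramanujan identities, Bull. Lond. Math. Soc. 44 (2012), 1--11.

\end{thebibliography}

\end{document}
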